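\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Uniform bounds for Kloosterman sums: a short proof]{A short proof of the uniform bound for Kloosterman sums of half-integral weight, same-sign case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

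\begin{abstract}
Sun stated a uniform bound for sums of half-integral weight Kloosterman sums with $\tilde m\tilde n>0$. We give a short proof, which also lowers the exponent $\frac{143}{588}$ to $\frac{27}{112}$. A single test function controls the Maass, Eisenstein and holomorphic coefficients at once. Neither uniform asymptotics for Bessel functions nor a spectral gap is needed. For the sparse set of pairs $(m,n)$ at which unary theta series contribute, Sun's statement requires an additional main term. We compute this term and show that it cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $\nu$ be a multiplier system of weight $k$ on $\Gamma_0(N)$. Write $e(x)=e^{2\pi ix}$, define $\alpha_\nu\in[0,1)$ by $\nu\left(\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}\right)=e(-\alpha_\nu)$, and put $\tilde n=n-\alpha_\nu$. The Kloosterman sums attached to $\nu$ are
\[
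S(m,n,c,\nu)=\sum_{\substack{0\le a,d<c\\ \gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N)}}\overline\nu(\gamma)\,e\Big(\frac{\tilde ma+\tilde nd}{c}\Big).
\]
Goldfeld and Sarnak \cite{GS} estimated their sum over $c$ for fixed $m$ and $n$. Bounds uniform in $m$ and $n$ were found by Sarnak and Tsimerman \cite{ST} in weight $0$, and in \cite{AA,AhD,AnD,Dunn} for particular multipliers of half-integral weight. Sun \cite{Sun1,Sun2} treated the following class, which contains the theta-multiplier $\nu_\theta$, the eta-multiplier, and their quadratic twists and conjugates.

\begin{definition}\label{def:adm}
A multiplier $\nu$ of weight $k=\pm\frac12$ on $\Gamma_0(N)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(1)] There are positive integers $B$ and $M$ with $4\mid M$, and a multiplier $\nu'=(\frac{|D|}{\cdot})\nu_\theta^{2k}$ with $D$ an even fundamental discriminant, such that $(\mathscr Lf)(z)=f(Bz)$ sends automorphic eigenforms of the Laplacian $\Delta_k$, and holomorphic cusp forms, on $(\Gamma_0(N),\nu)$ to forms of the same kind on $(\Gamma_0(M),\nu')$.
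\item[(2)] Whenever $x>y>0$ and $x-y\gg x^{2/3}$,
\[
\sum_{N\mid c\in[y,x]}\frac{|S(m,n,c,\nu)|}{c}\ll_{N,\nu,\ep}(\sqrt x-\sqrt y)(\tilde m\tilde nx)^\ep .
\]
\end{itemize}
\end{definition}

Let $\tilde m,\tilde n>0$. For $\ell\in\{m,n\}$ write $B\tilde\ell=t_\ell u_\ell^2w_\ell^2$, where $t_\ell$ is square-free, $u_\ell\mid M^\infty$ and $(w_\ell,M)=1$. Take an orthonormal basis of the square-integrable eigenforms of $\Delta_k$, with eigenvalues $\frac14+r_j^2$ and Fourier coefficients $\rho_j(n)$. For $r_j\in i(0,\frac14]$ put $s_j=\frac12+\im r_j$ and
\[
\tau_j(m,n)=2i^k\,\overline{\rho_j(m)}\rho_j(n)\,\pi^{1-2s_j}(4\tilde m\tilde n)^{1-s_j}\frac{\Gamma(s_j+\frac k2)\Gamma(2s_j-1)}{\Gamma(s_j-\frac k2)} .
\]
The main theorem of \cite{Sun2}, Theorem 1.3 there, asserts that
\begin{equation}\label{eq:sun}
\sum_{N\mid c\le X}\frac{S(m,n,c,\nu)}c=\sum_{r_j\in i(0,\frac14]}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}+O_{\nu,\ep}\Big(\big(A_u+X^{\frac16}\big)(\tilde m\tilde nX)^\ep\Big),
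\end{equation}
where $A_u=(\tilde m^{\frac{131}{294}}+u_m)^{\frac18}(\tilde n^{\frac{131}{294}}+u_n)^{\frac18}(\tilde m\tilde n)^{\frac3{16}}$.

For a sparse set of pairs $(m,n)$ this formula misses a term, which we now define. Throughout the paper,
\[
a=4\pi\sqrt{\tilde m\tilde n},\qquad \kappa\in\{\tfrac12,\tfrac32\},\qquad \kappa\equiv k\pmod 2 .
\]
Let $V$ be the space of square-integrable holomorphic forms of weight $\kappa$, that is, $M_{1/2}(N,\nu)$ or $S_{3/2}(N,\nu)$. With $F=\sum_n a_F(n)e(\tilde nz)$ running over an orthonormal basis of $V$, put
\begin{gather*}
\vartheta(m,n)=\sqrt2\,i^\kappa\pi^{-\frac32}\Gamma(\kappa)\,a^{\frac12-\kappa}\sum_F\overline{a_F(m)}a_F(n),\\
\Theta(m,n,X)=\vartheta(m,n)\cdot
\begin{cases}
\int_0^X\big(\cos\frac ax-1\big)x^{-1/2}\,dx,&k=\frac12,\\[3pt]
\int_0^X\big(\sin\frac ax\big)x^{-1/2}\,dx,&k=-\frac12 .
\end{cases}
\end{gather*}

\begin{theorem}\label{thm:main}
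Let $\nu$ be an admissible multiplier of weight $k=\pm\frac12$ on $\Gamma_0(N)$, let $\tilde m,\tilde n>0$, and put
\[
A=(\tilde m^{\frac37}+u_m)^{\frac18}(\tilde n^{\frac37}+u_n)^{\frac18}(\tilde m\tilde n)^{\frac3{16}} .
\]
Then for $X\ge1$,
\begin{multline}\label{eq:main}
\sum_{N\mid c\le X}\frac{S(m,n,c,\nu)}c=\sum_{r_j\in i(0,\frac14]}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}+\Theta(m,n,X)\\
+O_{\nu,\ep}\Big(\big(A+X^{\frac16}\big)(\tilde m\tilde nX)^\ep\Big).
\end{multline}
The term $\Theta$ is absorbed by the error term unless $t_m=t_n$ and $t_n\mid M$.
\end{theorem}

\begin{proposition}\label{prop:counter}
Formula \eqref{eq:sun} is false for $k=\frac12$, $N=M=4$, $B=1$, $\nu=\nu_\theta$ and $(m,n)=(1,p^2)$, as the prime $p$ tends to infinity.
\end{proposition}

\begin{remark}\leavevmode
\begin{itemize}
\item Since $\frac37=\frac{126}{294}$, we have $A\ll A_u$. So Theorem~\ref{thm:main} proves \eqref{eq:sun} as stated unless $t_m=t_n\mid M$. For those pairs it shows that \eqref{eq:sun} holds exactly when $\Theta$ fits into its error term.
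\item If $u_m$ and $u_n$ are bounded, then $A\ll(\tilde m\tilde n)^{27/112}$, whereas $A_u\asymp(\tilde m\tilde n)^{143/588}$.
\item The discrepancy arises as follows. In \cite{Sun2}, Theorem~\ref{thm:IW} below is quoted with $u$ in place of the full square part $v=uw$. Also, the mean value bound \cite[Proposition~5.2]{Sun2} fails at $r_j=\frac i4$, since $y^{1/4}\theta(z)$ has $n|\rho(n)|^2\asymp n^{1/2}$ for $n=p^2$. The corresponding pairs are excluded by hypothesis in \cite[Theorem~1.3]{AnD} and \cite[Theorem~1.2]{Dunn}.
\end{itemize}
\end{remark}

\subsection{Comparison with earlier proofs}
The proof in \cite{Sun2} needs three separate mean value theorems. Two concern Maass forms and are imported from \cite{Sun1}, which builds on \cite{AhD,AnD}; the third concerns holomorphic forms. That proof also uses transform bounds from \cite{AnD,Dunn} that rest on uniform asymptotics of Bessel functions, the Kim--Sarnak spectral gap, a dyadic decomposition in $c$, and a second pass for $k=-\frac12$.

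We use none of these. A combination of four $J$-Bessel functions of complex order has transform exactly $1/(1+|\mu/R|^8)$ on the whole spectrum, holomorphic forms included. This gives all the mean values at once (Proposition~\ref{prop:major}). The main transform bound follows directly from Bessel's equation. Apart from textbook facts, we quote the formulas of Petersson and Proskurin, the Iwaniec--Waibel estimate, and the Shimura correspondence. All of them also underlie \cite{Sun2}, where the last gives the spectral gap; here it only removes the factors $w_m$ and $w_n$.

Several ideas are borrowed. The average over levels is Iwaniec's \cite{Iw}. The Hecke treatment of square factors is as in \cite{Dunn,Wai}, and the smoothing follows \cite{ST}. Bessel test functions whose transforms are positive on the Maass spectrum appear in \cite{AhD,DSP,Wai}. Viewing the transform as an eigenfunction expansion for Bessel's operator goes back to Sears and Titchmarsh \cite{SeT}. The monotonicity argument in Lemma~\ref{lem:transform} is the classical one of Sonin and P\'olya. The kernels in $\Theta$ appear in \cite[(2.12)]{Blo} and in \cite{Sun2}.

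Section 2 fixes notation and states the two arithmetic inputs. Section 3 writes the trace formula with a single kernel. Section 4 bounds the transforms and constructs the special test function. Section 5 proves Theorem~\ref{thm:main} and Proposition~\ref{prop:counter}.

\section{Background}

Implied constants may depend on $N$, $\nu$, $B$, $M$ and $\ep$ unless we say otherwise. Note that $\tilde n>0$ implies $\tilde n\gg1$.

\subsection{Kloosterman sums}
Put
\[
\K(x;n,N,\nu)=\sum_\pm\bigg|\sum_{N\mid c\le x}\frac{S(n,n,c,\nu)}{\sqrt c}\,e\Big(\pm\frac{2\tilde n}c\Big)\bigg| .
\]
If $\nu$ is admissible, condition (2) gives
\begin{equation}\label{eq:weil}
\K(x;n,N,\nu)\ll x(\tilde nx)^\ep .
\end{equation}

\begin{theorem}[{Iwaniec \cite[Theorem 3]{Iw}, Waibel \cite[(19)]{Wai}}]\label{thm:IW}
Let $M$ and $\nu'$ be as in Definition~\ref{def:adm}, and let $n=tv^2\ge1$ with $t$ square-free. Let $P>1+(\log 2nM)^2$, and let $\mathcal P$ be the set of primes $p\nmid 2nM$ in $(P,2P]$. Then
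\[
\sum_{p\in\mathcal P}\K(x;n,pM,\nu')\ll_{M,\ep}\Big(\frac{xv}{n^{\frac12}}+\frac{x}{P^{\frac12}}+(x+n)^{\frac58}\big(x^{\frac14}P^{\frac38}+n^{\frac18}x^{\frac18}P^{\frac14}\big)\Big)(nx)^\ep .
\]
\end{theorem}

For large $n$ we take $P=n^{1/7}$. Then $\#\mathcal P\asymp P/\log P$, and the bound becomes
\begin{equation}\label{eq:IW}
\sum_{p\in\mathcal P}\K(x;n,pM,\nu')\ll\big(xvn^{-\frac12}+(x+n)n^{-\frac1{14}}\big)(nx)^\ep .
\end{equation}

\subsection{Maass forms and holomorphic forms}
We say that an automorphic form $f$ of weight $K\equiv k\pmod 2$ has \emph{order} $\mu$ if $\Delta_Kf+\frac{1-\mu^2}4f=0$. For $\tilde n>0$ its $n$-th Fourier term is $\rho_f(n)W_{K/2,\,\mu/2}(4\pi\tilde ny)e(\tilde nx)$. We normalize the coefficient by
\[
b_f(n)=2\Big(\tilde n\,\Gamma\big(\tfrac{1+K+\mu}2\big)\Gamma\big(\tfrac{1+K-\mu}2\big)\Big)^{\frac12}\rho_f(n).
\]
The \emph{spectral spaces} of $(\Gamma_0(N),\nu)$ are the following finite-dimensional Hilbert spaces.
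\begin{itemize}
\item[(a)] The square-integrable forms of weight $\kappa$ and a given order $\mu\in i[0,\infty)\cup(0,\frac12]$. For $\mu=\frac12$ this space is $y^{\kappa/2}V$.
\item[(b)] The spaces $y^{K/2}S_K(N,\nu)$ for $K=\kappa+2,\kappa+4,\dots$, of order $\mu=K-1$.
\item[(c)] For real $r\ne0$, the span of the weight $\kappa$ Eisenstein series $E_{\mathfrak a,r}=E_{\mathfrak a}(\cdot,\frac12+ir)$ at the singular cusps $\mathfrak a$. They have order $2ir$, and we declare them orthonormal.
\end{itemize}
In (a) and (b) we use the Petersson inner product. Letting $f$ run over orthonormal bases of these spaces, define a measure $\omega_{m,n}=\omega_{m,n}^{N,\nu}$ by
\[
\int h\,d\omega_{m,n}=\sum_f\overline{b_f(m)}b_f(n)h(\mu_f)+\frac1{4\pi}\sum_{\mathfrak a}\int_\R\overline{b_{E_{\mathfrak a,r}}(m)}\,b_{E_{\mathfrak a,r}}(n)h(2ir)\,dr .
\]
It lives on $\Sigma=i\R\cup(0,\frac12]\cup\{\kappa+1,\kappa+3,\dots\}$, and only finitely many points of $(0,\frac12]$ carry mass. The measure $\omega_{n,n}$ is positive, and by Cauchy--Schwarz
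\begin{equation}\label{eq:CS}
|\omega_{m,n}|(I)^2\le\omega_{m,m}(I)\,\omega_{n,n}(I)\qquad(I\subset\Sigma).
\end{equation}

Put $\delta_\mu=\frac\pi2(\kappa-\mu)$ and $c_\mu=\pi^{-1}2^\mu\Gamma(\mu)\cos\delta_\mu$. The coefficients in Theorem~\ref{thm:main} are
\begin{align}
\sum_{2s_j-1=\mu}\tau_j(m,n)&=i^\kappa c_\mu a^{-\mu}\,\omega_{m,n}(\{\mu\})\qquad(0<\mu\le\tfrac12),\label{eq:tau}\\
\vartheta(m,n)&=i^\kappa\sqrt{2/(\pi a)}\;\omega_{m,n}(\{\tfrac12\}).\label{eq:vartheta}
\end{align}
Indeed, \eqref{eq:vartheta} holds because $f=y^{\kappa/2}F$ has $\rho_f(n)=(4\pi\tilde n)^{-\kappa/2}a_F(n)$. For $k=\frac12$, \eqref{eq:tau} is the reflection formula for $\Gamma$. Now let $k=-\frac12$. If $\mu<\frac12$, the normalized lowering operator is an isometry from weight $\frac32$ onto weight $-\frac12$ that multiplies $\rho_f(n)$ by $\frac12(\frac14-\mu^2)^{1/2}$, up to a fixed sign \cite[(2.9), (2.10)]{Blo}. It therefore preserves $\overline{b_f(m)}b_f(n)$. Since $i^\kappa c_\mu$ depends only on $\kappa\bmod2$, the same computation applies. If $\mu=\frac12$, both sides vanish: $c_{1/2}=0$, and the forms of weight $-\frac12$ are $y^{1/4}\overline F$ with $F$ holomorphic, so they have no positive frequencies.

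\subsection{Hecke operators}
The unary theta series on $(\Gamma_0(M),\nu')$ have the form $\sum_h\psi(h)h^{\kappa-1/2}e(th^2z)$, with $\psi$ a Dirichlet character and $t\mid M$. In weight $\frac12$ they span all holomorphic forms \cite{SS}.

\begin{theorem}[Shimura correspondence]\label{thm:hecke}
Consider a spectral space of $(\Gamma_0(M),\nu')$. If $\mu=\frac12$, replace it by the orthogonal complement of the unary theta series. This space has an orthonormal basis of forms $f$ such that
\[
|b_f(tu^2w^2)|\ll_\ep w^{\frac14+\ep}\,|b_f(tu^2)|
\]
for $t$ square-free, $u\mid M^\infty$ and $(w,M)=1$. The constant depends only on $\ep$.
\end{theorem}

This is standard, and we recall the sources. Take a basis of common eigenforms of the self-adjoint operators $T(p^2)$, $p\nmid M$, with normalized eigenvalues $\alpha_p+\alpha_p^{-1}$. For $p^2\nmid n$, the action on Fourier coefficients \cite[Theorem 1.7]{Shi} gives
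\[
\sum_{j\ge0}b_f(np^{2j})Z^j=b_f(n)\,\frac{1-\chi p^{-1/2}Z}{(1-\alpha_pZ)(1-\alpha_p^{-1}Z)}\qquad\text{for some }\chi\in\{0,\pm1\}.
\]
So it suffices to know that $|\alpha_p|^{\pm1}\le p^{1/4}$. The Eisenstein series in (c) are unitarily induced, so they have $|\alpha_p|=1$. The residual spectrum consists of theta series (see \cite{Gel} and \cite[\S3]{TT}). Each remaining $f$ is a cusp form orthogonal to the theta series. Its $\alpha_p^{\pm1}$ are therefore, up to sign, the Satake parameters of a cusp form on $\mathrm{GL}_2$ \cite{Shi,Wal}, for which the bound is in \cite{GJ}.

\section{Trace formula}

Define
\[
\J_\mu(y)=\frac{J_{-\mu}(y)\cos\delta_\mu-J_\mu(y)\cos\delta_{-\mu}}{\sin\pi\mu},\qquad
\phi^*(\mu)=\int_0^\infty\J_\mu(y)\phi(y)\frac{dy}y .
\]
The kernel $\J_\mu$ is even and entire in $\mu$, is real for $\mu\in\Sigma$, and solves Bessel's equation of order $\mu$. Substitution gives
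\begin{equation}\label{eq:special}
\J_{\frac12}=J_{\kappa-1},\qquad i^\kappa\J_{K-1}=i^KJ_{K-1}\quad(K=\kappa+2,\kappa+4,\dots).
\end{equation}

\begin{theorem}[Proskurin \cite{Pro}]\label{thm:trace}
Let $\nu$ be any multiplier of weight $\kappa$ on $\Gamma_0(N)$, and let $\tilde m,\tilde n>0$. If $\phi$ is smooth on $(0,\infty)$ and $\phi^{(j)}(y)\ll\min(y^{5-j},y^{-5/2})$ for $0\le j\le4$, then
\[
\sum_{N\mid c}\frac{S(m,n,c,\nu)}c\,\phi\Big(\frac ac\Big)=i^\kappa\int\phi^*\,d\omega_{m,n}.
\]
\end{theorem}

\begin{remark}
In the usual statement (see also \cite[Proposition 2]{Blo}), a form of order $2ir$ carries the factor
\[
4\sqrt{\tilde m\tilde n}\;\overline{\rho_f(m)}\rho_f(n)\,\frac{2\pi^2i^\kappa\,\phi^*(2ir)}{\cosh(2\pi r)\,\Gamma(\frac{1-\kappa}2+ir)\Gamma(\frac{1-\kappa}2-ir)} ,
\]
and a holomorphic form carries $i^K\overline{b_f(m)}b_f(n)\int_0^\infty J_{K-1}\phi\,\frac{dy}y$. Both equal $i^\kappa\overline{b_f(m)}b_f(n)\phi^*(\mu_f)$, by the reflection formula and by \eqref{eq:special} respectively.
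\end{remark}

In the same notation, Petersson's formula \cite[Chapter 5]{Ran} for $\mu=K-1\ge\frac32$ reads
\begin{equation}\label{eq:pet}
\frac{\omega_{m,n}(\{\mu\})}{2\mu}=\frac{\mathbf 1_{m=n}}{2\pi}+i^{-\kappa}\sum_{N\mid c}\frac{S(m,n,c,\nu)}c\,\J_\mu\Big(\frac ac\Big).
\end{equation}

\subsection{Properties of admissible multipliers}

\begin{lemma}\label{lem:level}
Let $\nu$ be admissible.
\begin{itemize}
\item[(i)] As measures, $\omega^{N,\nu}_{n,n}\le C\,\omega^{M,\nu'}_{B\tilde n,B\tilde n}$ with $C$ independent of $n$. Also $\omega^{M,\nu'}_{n,n}\le(p+1)\,\omega^{pM,\nu'}_{n,n}$ for every prime $p$.
\item[(ii)] $V$ has an orthonormal basis in which each $F$ is of one of two types. Either all frequencies of $\mathscr LF$ lie in $\{th^2:h\in\Z\}$ for one square-free $t\mid M$, or $\mathscr LF$ is orthogonal to the unary theta series.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\mathscr L$ identifies forms on $(\Gamma_0(N),\nu)$ with forms on a conjugate pair $(\Gamma^*,\nu^*)$, where $\Gamma^*\subset\mathrm{SL}_2(\Q)$. It satisfies $b_{\mathscr Lf}(B\tilde n)=\sqrt B\,b_f(n)$. By condition (1) and the spectral expansion, every smooth automorphic function for $(\Gamma^*,\nu^*)$ with compact support modulo $\Gamma^*$ is automorphic for $(\Gamma_0(M),\nu')$. Such a function can be concentrated near any generic orbit. Hence $\Gamma_0(M)\subset\Gamma^*$, and $\nu'$ is the restriction of $\nu^*$.

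(i) Passing to a subgroup of index $d$ embeds each spectral space in the corresponding space of the subgroup, and multiplies squared norms by $d$. This is clear for (a) and (b). For (c), note that $E_{\mathfrak a,r}$ is a combination of the $E_{\mathfrak b,r}$ with $\mathfrak b$ above $\mathfrak a$. The coefficients have modulus $e_{\mathfrak b}^{1/2}$, where the ramification indices $e_{\mathfrak b}$ add up to $d$. Each spectral space contributes to $\omega_{n,n}$ the squared norm of the functional $f\mapsto b_f(n)$, and restriction to a subspace does not increase this norm. Both inequalities follow.

(ii) For square-free $t$, let $\mathcal T_t$ be the span of the series $\sum_{h\in x+q\Z}h^{\kappa-1/2}e(th^2z)$ with $x,q\in\Q$ and $q>0$. By Poisson summation it is stable under $\mathrm{SL}_2(\Q)$. Let $V'$ be the analogue of $V$ for $(\Gamma_0(M),\nu')$. The spaces $V'\cap\mathcal T_t$, $t\mid M$, share no nonzero frequency, so they are mutually orthogonal by the Rankin--Selberg method. Their sum contains the unary theta series. The orthogonal projection $V'\to\mathscr LV$ is an average over $\Gamma_0(M)\backslash\Gamma^*$. It therefore preserves each $V'\cap\mathcal T_t$, and hence also the orthogonal complement of their sum. So $\mathscr LV$ is the orthogonal sum of its intersections with these spaces.
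\end{proof}

\section{Bounds on \texorpdfstring{$\phi^*$}{the transform}}

We use one Bessel integral \cite[(10.22.57)]{DLMF}. For $\zeta=\xi+i\eta$ and $0<j<2\xi+1$,
\begin{equation}\label{eq:WS}
\int_0^\infty|J_\zeta(y)|^2\frac{dy}{y^j}=\frac{\Gamma(j)\,\Gamma(\xi+\frac{1-j}2)}{2^j\,|\Gamma(\frac{1+j}2+i\eta)|^2\,\Gamma(\xi+\frac{1+j}2)} .
\end{equation}
For real $\zeta$ and $j=1$ this equals $1/(2\zeta)$.

\begin{lemma}\label{lem:transform}
Let $L,T\ge1$ and $Z\le e^L$. Let $\phi$ be smooth, with values in $[0,1]$ and support in $[e^{-L},Z]$. Suppose that $\varphi(v)=\phi(e^v)$ satisfies $\|\varphi'\|_1\ll1$ and $\|\varphi''\|_1\ll T$. Then
\begin{itemize}
\item[(i)] $\phi^*(\pm i\lambda)\ll\lambda^{-3/2}\min(1,T/\lambda)$ for $\lambda\ge1$;
\item[(ii)] $\phi^*(\pm i\lambda)\ll L^2$ for $0\le\lambda\le1$;
\item[(iii)] for $\mu\in\{\kappa+1,\kappa+3,\dots\}$ we have $|\phi^*(\mu)|\le(L/\mu)^{1/2}$, and $|\phi^*(\mu)|\le2^{-\mu}$ if $\mu\ge3Z$.
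\end{itemize}
\end{lemma}

\begin{proof}
The real function $g(v)=\J_{i\lambda}(e^v)$ satisfies $g''+qg=0$ with $q=e^{2v}+\lambda^2$. Put $E=g^2+g'^2/q$. Then $E'=-q'g'^2/q^2\le0$ and $(qE)'=q'g^2\ge0$.

(i) By the power series of $J_{\pm i\lambda}$, the difference $g(v)-2\re(c_{i\lambda}e^{-i\lambda v})$ and its derivative tend to $0$ as $v\to-\infty$. Hence
\[
E\le E(-\infty)=4|c_{i\lambda}|^2=\frac{2\coth\pi\lambda}{\pi\lambda}\le\frac1\lambda ,
\]
so $|g|\le\lambda^{-1/2}$ and $|g'|\le(q/\lambda)^{1/2}$. Writing $g=-g''/q$ and integrating by parts gives
\[
\phi^*(i\lambda)=\int_\R g'\,(\varphi/q)'\,dv=-\int_\R g\,(\varphi/q)''\,dv .
\]
The first integral is
\[
\ll\lambda^{-\frac12}\int_\R\big(|\varphi'|q^{-\frac12}+q'q^{-\frac32}\big)dv\ll\lambda^{-\frac32}.
\]
Since $q'\le2q$ and $q''=2q'$, the second is
\[
\ll\lambda^{-\frac12}\int_\R\big((|\varphi''|+|\varphi'|)q^{-1}+q'q^{-2}\big)dv\ll T\lambda^{-\frac52}.
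\]

(ii) By continuity in $\lambda$ we have $E(0)\ll1$. The two monotonicity statements give $g\ll1$ for $v\ge0$ and $g'\ll1$ for $v\le0$. Thus $g\ll1+|v|$, and we integrate over $|v|\le L$.

(iii) Here $|\J_\mu|=|J_\mu|$. The first bound is Cauchy--Schwarz with \eqref{eq:WS}. The second follows from $|J_\mu(y)|\le(y/2)^\mu/\Gamma(\mu+1)\le(ey/(2\mu))^\mu$ \cite[(10.14.4)]{DLMF}.
\end{proof}

\subsection{A special test function}
We need Hankel's expansion \cite[\S10.17]{DLMF}, and only for fixed order. With $\psi=y-\frac\pi4-\frac{\pi\kappa}2$, put
\[
C_\zeta=\sqrt{\tfrac2{\pi y}}\Big(\cos\psi-\tfrac{4\zeta^2-1}{8y}\sin\psi\Big),\qquad
\widetilde C_\zeta=-\sqrt{\tfrac2{\pi y}}\Big(\sin\psi+\tfrac{4\zeta^2-1}{8y}\cos\psi\Big).
\]
Both are affine functions of $\zeta^2$. As $y\to\infty$,
\begin{equation}\label{eq:hankel}
J_\zeta=C_\zeta\cos\delta_\zeta+\widetilde C_\zeta\sin\delta_\zeta+O_\zeta(y^{-\frac52}),\qquad\text{hence}\qquad\J_\mu=\widetilde C_\mu+O_\mu(y^{-\frac52}).
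\end{equation}
The derivatives of the remainders are also $O(y^{-5/2})$.

Let $\re\zeta>\frac12$ and $\mu\in\Sigma$ with $\mu\ne\zeta$. By Bessel's equation, $y(J_\zeta'\J_\mu-J_\zeta\J_\mu')$ has derivative $(\zeta^2-\mu^2)J_\zeta\J_\mu/y$. It vanishes at $0$, and by \eqref{eq:hankel} it tends to $\frac2\pi\cos\delta_\zeta$ at infinity. Therefore
\begin{equation}\label{eq:resolvent}
J_\zeta^*(\mu)=\frac2\pi\cdot\frac{\cos\delta_\zeta}{\zeta^2-\mu^2}.
\end{equation}
We can thus prescribe a rational transform by partial fractions.

\begin{proposition}\label{prop:major}
For each $R\ge20$ there is a function $G_R\ge0$ on $(0,\infty)$ with
\begin{equation}\label{eq:moments}
\int_0^\infty G_R(y)\,y^{-\beta}\,dy\ll R^{2-2\beta}\qquad(0\le\beta\le2),
\end{equation}
such that for every $N$, every multiplier $\nu$ of weight $\kappa$ on $\Gamma_0(N)$ and every $\tilde n>0$,
\[
\omega_{n,n}(|\mu|\le R)\ll R^2+\tilde n^{-\frac12}\int_0^\infty\K\Big(\frac{4\pi\tilde n}y;n,N,\nu\Big)G_R(y)\,dy .
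\]
The implied constants are absolute.
\end{proposition}

\begin{proof}
Let $\zeta$ run over the four numbers $Re^{\pm\pi i/8}$ and $Re^{\pm3\pi i/8}$. Their squares are the fourth roots of $-R^8$, and $\re\zeta>7$. Put
\[
\phi=\frac\pi8\sum_\zeta\frac{\zeta^2J_\zeta}{\cos\delta_\zeta},\qquad G_R(y)=R^4y^{-\frac32}\sum_\zeta\Big|\frac{J_\zeta(y)}{\cos\delta_\zeta}\Big| .
\]

\emph{The spectral side.} Every $\mu\in\Sigma$ is real or purely imaginary, so \eqref{eq:resolvent} gives
\[
\phi^*(\mu)=\frac14\sum_\zeta\frac{\zeta^2}{\zeta^2-\mu^2}=\frac1{1+|\mu/R|^8}.
\]
Hence $\omega_{n,n}(|\mu|\le R)\le2\int\phi^*\,d\omega_{n,n}$.

\emph{The diagonal term.} The function $\phi$ decays too slowly for Theorem~\ref{thm:trace}, so we subtract two Petersson kernels. Let $\mu_1=\kappa+5$ and $\mu_2=\kappa+7$. Since $\sum\zeta^2=\sum\zeta^4=0$, the terms $C_\zeta$ from \eqref{eq:hankel} cancel in $\phi$. Since $\widetilde C_\zeta$ is affine in $\zeta^2$, the remaining main term can be written as
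\[
\frac\pi8\sum_\zeta\zeta^2\tan\delta_\zeta\cdot\widetilde C_\zeta=\gamma_1\widetilde C_{\mu_1}+\gamma_2\widetilde C_{\mu_2},\qquad\gamma_1+\gamma_2=\frac\pi8\sum_\zeta\zeta^2\tan\delta_\zeta\ll R^2 .
\]
So Theorem~\ref{thm:trace} applies to $\phi-\gamma_1\J_{\mu_1}-\gamma_2\J_{\mu_2}$. As $\cos\delta_{\mu_i}=0$, \eqref{eq:special} and \eqref{eq:resolvent} show that $\J_{\mu_i}^*$ vanishes on $\Sigma\setminus\{\mu_i\}$. At $\mu_i$ it equals $1/(2\mu_i)$ by \eqref{eq:WS}. Adding $\gamma_i$ times \eqref{eq:pet} for $i=1,2$, we obtain, with $a=4\pi\tilde n$,
\[
\int\phi^*\,d\omega_{n,n}=\frac{\gamma_1+\gamma_2}{2\pi}+i^{-\kappa}\sum_{N\mid c}\frac{S(n,n,c,\nu)}c\,\phi\Big(\frac ac\Big).
\]

\emph{The Kloosterman sums.} The function $Y=y^{1/2}J_\zeta(y)$ satisfies $Y''+Y=(\zeta^2-\frac14)y^{-2}Y$ and $Y(0)=Y'(0)=0$. Hence
\[
x^{\frac12}J_\zeta(x)=(\zeta^2-\tfrac14)\int_0^x\sin(x-y)J_\zeta(y)y^{-\frac32}\,dy .
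\]
Take $x=a/c$ and sum over $c$; everything converges absolutely because $|S(n,n,c,\nu)|\le c$. We get
\[
\sum_{N\mid c}\frac{S(n,n,c,\nu)}cJ_\zeta\Big(\frac ac\Big)=\frac{\zeta^2-\frac14}{\sqrt a}\int_0^\infty\frac{J_\zeta(y)}{y^{3/2}}\sum_{N\mid c\le a/y}\frac{S(n,n,c,\nu)}{\sqrt c}\sin\Big(\frac ac-y\Big)dy .
\]
The inner sum is at most $\K(a/y;n,N,\nu)$ in absolute value. This proves the bound for $\omega_{n,n}$.

\emph{The moments.} We have $\re\zeta\asymp|\im\zeta|\asymp R$ and $|\cos\delta_\zeta|^2\asymp e^{\pi|\im\zeta|}$. So \eqref{eq:WS} and Stirling's formula give
\[
\int_0^\infty\Big|\frac{J_\zeta(y)}{\cos\delta_\zeta}\Big|^2\frac{dy}{y^j}\ll R^{-2j}\qquad(j=1,7).
\]
Apply Cauchy--Schwarz with $j=7$ on $(0,R^2)$ and with $j=1$ on $(R^2,\infty)$. The integral in \eqref{eq:moments} is then $\ll R^4(R^{-7}R^{5-2\beta}+R^{-1}R^{-1-2\beta})\ll R^{2-2\beta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:counter}}

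\begin{proposition}\label{prop:mean}
Let $\nu$ be admissible, $\tilde n>0$ and $R\ge1$. Then
\begin{align}
\omega_{n,n}(|\mu|\le R)&\ll R^2+\tilde n^{\frac12+\ep},\label{eq:mean1}\\
\omega_{n,n}(|\mu|\le R,\ \mu\ne\tfrac12)&\ll\big(R^2\tilde n^{\frac37}+u_nw_n^{1/2}\big)\tilde n^\ep.\label{eq:mean2}
\end{align}
The bound \eqref{eq:mean2} remains true if we include the forms of the second type in Lemma~\ref{lem:level}(ii).
\end{proposition}

\begin{proof}
We may assume $R\ge20$. Inserting \eqref{eq:weil} into Proposition~\ref{prop:major} and using \eqref{eq:moments} with $\beta=1+\ep$ gives \eqref{eq:mean1}.

Next let $\ell=t_nu_n^2$. We claim that
\begin{equation}\label{eq:levelM}
\omega^{M,\nu'}_{\ell,\ell}(|\mu|\le R)\ll(R^2\ell^{\frac37}+u_n)\ell^\ep .
\end{equation}
For bounded $\ell$ this follows from Proposition~\ref{prop:major} and the trivial bound $\K\le2x^{3/2}$. For large $\ell$ let $P=\ell^{1/7}$. Apply Lemma~\ref{lem:level}(i) and Proposition~\ref{prop:major} at level $pM$, and average over $p\in\mathcal P$. The left side of \eqref{eq:levelM} is then
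\[
\ll PR^2+\frac{\log P}{\sqrt\ell}\int_0^\infty\sum_{p\in\mathcal P}\K\Big(\frac{4\pi\ell}y;\ell,pM,\nu'\Big)G_R(y)\,dy .
\]
Now \eqref{eq:IW} with $v=u_n$, and \eqref{eq:moments} with $\beta=\ep$ and $\beta=1+\ep$, give \eqref{eq:levelM}.

Once the unary theta series are removed, Theorem~\ref{thm:hecke} lets us pass from $\ell$ to $\ell w_n^2=B\tilde n$ at the cost of a factor $w_n^{1/2+\ep}$. Since $\ell^{3/7}w_n^{1/2}\le(B\tilde n)^{3/7}$, Lemma~\ref{lem:level}(i) gives \eqref{eq:mean2}. A form of the second type is sent by $\mathscr L$ into the part that was not removed, so it obeys the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Y_1\lle Y_2$ for $Y_1\ll(\tilde m\tilde nX)^\ep Y_2$. For $\ell\in\{m,n\}$ put
\[
H_\ell=\tilde\ell^{\frac37}+u_\ell,\qquad U_\ell=\big(\tilde\ell^{\frac12}/H_\ell\big)^{\frac14}\gg1,\qquad U=U_mU_n .
\]
Then $A=(H_mH_n)^{1/2}U^{3/2}$ and $a=4\pi A^2U$. Moreover $\tilde\ell^{1/2}=H_\ell U_\ell^4$ and $u_\ell w_\ell^{1/2}\ll u_\ell^{1/2}\tilde\ell^{1/4}\le H_\ell U_\ell^2$. So Proposition~\ref{prop:mean} says that
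\[
\omega_{\ell,\ell}(|\mu|\le R,\ \mu\ne\tfrac12)\lle\min\big(R^2+H_\ell U_\ell^4,\ H_\ell(R+U_\ell)^2\big)\ll R^2+RH_\ell U_\ell^2 .
\]
Let $\Omega(R)=|\omega_{m,n}|(|\mu|\le R,\ \mu\ne\frac12)$. The last bound and \eqref{eq:CS} give
\begin{equation}\label{eq:Om1}
\Omega(R)\lle R^2+R^{\frac32}(H_mH_n)^{\frac12}U\ll R^2+AR^{\frac32}\qquad(R\ge1).
\end{equation}
The second entry of the minimum and \eqref{eq:CS} give
\begin{equation}\label{eq:Om2}
\Omega(R)\lle(H_mH_n)^{\frac12}RU\ll AR^{\frac12}\qquad(1\le R\ll U).
\end{equation}

\emph{Smoothing.} Fix a smooth nondecreasing $\Psi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
\Phi(x)=\Psi\Big(\frac x{A^2}-1\Big)\Big(1-\Psi\Big(\frac{x-X}{X^{2/3}}\Big)\Big),\qquad\phi(y)=\Phi(a/y).
\]
On $(0,\infty)$, the function $\Phi$ agrees with the indicator function of $(0,X]$ outside
\[
I=(0,2A^2]\cup[X,X+X^{2/3}].
\]
By condition (2) of Definition~\ref{def:adm} and Theorem~\ref{thm:trace},
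\[
\sum_{N\mid c\le X}\frac{S(m,n,c,\nu)}c-i^\kappa\int\phi^*\,d\omega_{m,n}\lle A+X^{\frac16}.
\]
Lemma~\ref{lem:transform} applies with $T=X^{1/3}$, $Z=4\pi U$ and some $L\lle1$. We split the integral according to the three parts of $\Sigma$. In the sums below, $R$ runs over $1,2,4,\dots$.

\emph{Imaginary $\mu$.} By Lemma~\ref{lem:transform}(i), (ii) and \eqref{eq:Om1}, the contribution is
\[
\lle\sum_R\big(R^{\frac12}+A\big)\min(1,T/R)\lle X^{\frac16}+A .
\]

\emph{Holomorphic forms of weight at least $\frac52$.} By Lemma~\ref{lem:transform}(iii), \eqref{eq:Om2} and \eqref{eq:Om1}, the contribution is
\[
\lle\sum_{R\ll U}R^{-\frac12}\,\Omega(R)+\sum_{\mu=\kappa+1,\kappa+3,\dots}2^{-\mu}\,\Omega(\mu)\lle A .
\]

\emph{The range $0<\mu\le\frac12$.} For each of the finitely many $\mu<\frac12$ that occur, we have $\J_\mu(y)=c_\mu y^{-\mu}+O(1)$ for all $y>0$. Also $\Omega(1)\lle A$. So, up to an error $\lle A$, this range contributes $\int_0^\infty\Phi(x)W(x)\frac{dx}x$, where
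\[
W(x)=i^\kappa\sum_{0<\mu<\frac12}\omega_{m,n}(\{\mu\})\,c_\mu\Big(\frac xa\Big)^\mu+i^\kappa\,\omega_{m,n}(\{\tfrac12\})\,J_{\kappa-1}\Big(\frac ax\Big).
\]
Here $J_{\kappa-1}(y)$ is $\sqrt{2/(\pi y)}\cos y$ if $k=\frac12$, and $\sqrt{2/(\pi y)}\sin y$ if $k=-\frac12$. By \eqref{eq:CS} and \eqref{eq:mean1} we have $\omega_{m,n}(\{\frac12\})\lle a^{1/2}$. Since $a\gg A^2$, it follows that
\[
W(x)\lle x^{\frac12}+A\sum_{0<\mu<\frac12}\Big(\frac x{A^2}\Big)^\mu\ll x^{\frac12}+A .
\]
Using the first bound on $(0,2A^2]$ and the second on $[X,X+X^{2/3}]$, we find $\int_I|W(x)|\frac{dx}x\lle A+X^{1/6}$. We may therefore replace $\Phi$ by the indicator function of $(0,X]$. By \eqref{eq:tau} and \eqref{eq:vartheta},
\[
\int_0^XW(x)\frac{dx}x=\sum_{r_j\in i(0,\frac14]}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}+\Theta(m,n,X),
\]
because $\sum_{r_j=i/4}\tau_j$ equals $\vartheta$ for $k=\frac12$ and $0$ for $k=-\frac12$. This proves \eqref{eq:main}.

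\emph{The size of $\Theta$.} The integrals defining $\Theta$ are $O(a^{1/2})$, so $\Theta\ll|\omega_{m,n}(\{\frac12\})|$. Use the basis of Lemma~\ref{lem:level}(ii). Forms of the first type contribute nothing unless $t_m=t_n\mid M$. By Proposition~\ref{prop:mean}, forms of the second type contribute $\lle(H_mH_n)^{1/2}U\ll A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Here $a=4\pi p$ and $u_m=u_n=1$, so $A_u\asymp a^{143/294}$. The space $V$ is spanned by $\theta$, whose coefficients at $1$ and $p^2$ both equal $2$. Hence $\vartheta=\vartheta(1,p^2)$ is a nonzero constant, and
\[
|\Theta(1,p^2,a)|=|\vartheta|\,a^{\frac12}\int_0^1\Big(1-\cos\frac1x\Big)\frac{dx}{\sqrt x}\asymp a^{\frac12}.
\]
As $\frac{143}{294}<\frac12$, formula \eqref{eq:sun} contradicts \eqref{eq:main} at $X=a$.

Here is a second proof, independent of Theorem~\ref{thm:main}. Since $S_{5/2}(4,\nu_\theta)=0$, Petersson's formula gives
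\[
\sum_{4\mid c}\frac{S(1,p^2,c,\nu_\theta)}c\,J_{\frac32}\Big(\frac ac\Big)=0 .
\]
Let $x_0=a^{199/200}$. The terms with $c\le x_0$ contribute $o(a^{1/2})$ by Weil's bound. Suppose that \eqref{eq:sun} held, and apply partial summation to the terms with $c>x_0$. Since $\frac d{dx}J_{3/2}(a/x)\ll ax^{-2}$, the error term contributes $O(a^{\frac{143}{294}+\frac1{200}+\ep})=o(a^{1/2})$. Any $r_j\ne\frac i4$ contributes $O(|\tau_j|a^{2s_j-1})$, which is $O(p^{1/4+\ep})$ by Theorem~\ref{thm:hecke}. Finally $r_j=\frac i4$ contributes
\[
\vartheta\int_{x_0}^\infty J_{\frac32}\Big(\frac ax\Big)\frac{dx}{\sqrt x}\sim\vartheta\,a^{\frac12}\int_0^\infty J_{\frac32}(y)\,y^{-\frac32}\,dy=\vartheta\sqrt{\frac{\pi a}8}.
\]
So the sum could not vanish for large $p$.
\end{proof}

\end{document}
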